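\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\jb}{\bar{\jmath}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Ledrappier-Young formula\\ for equilibrium measures on\\ box-like self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser, Jordan and Jurga proved that K\"aenm\"aki measures on strongly separated planar self-affine sets generated by diagonal and anti-diagonal matrices are exact dimensional and obey the Ledrappier-Young formula. We give a short proof which quotes no theorem on the dimension of measures. The main difficulty is the exact dimensionality of an overlapping coordinate projection. We obtain it by applying the subadditive ergodic theorem to a maximal function, which is submultiplicative and agrees with the measure of a ball up to a polynomial factor.
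\end{abstract}

\section{Introduction}

\subsection{Exact dimensionality and the Ledrappier-Young formula}

The \emph{local dimension} of a finite Borel measure $\eta$ at a point $z$ is
\[
\dim_{\mathrm{loc}}(\eta,z) \ = \ \lim_{r\to0}\frac{\log\eta(B(z,r))}{\log r},
\]
when the limit exists. If it exists and takes a single value $\eta$-almost everywhere, then $\eta$ is called \emph{exact dimensional} and the value is written $\dim\eta$. Formulae for $\dim\eta$ involving entropy, Lyapunov exponents and projections go back to Ledrappier and Young \cite{LY}. They were established for product systems by Feng and Hu \cite{FH}, for planar self-affine measures by B\'ar\'any and K\"aenm\"aki \cite{BK}, and for all ergodic measures on self-affine sets by Feng \cite{Feng}. This paper concerns the theorem of Fraser, Jordan and Jurga \cite[Theorem 2.1]{FJJ}, which treats a family of equilibrium measures that are not quasi-Bernoulli.

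The coordinate projections of these measures may overlap arbitrarily, even when the planar system is separated. Both \cite{FJJ} and the related argument of Jurga and Lee \cite{JL} take the exact dimensionality of the projection from \cite[Theorem 2.8]{FH}. One can instead start from the more general theorems in \cite{FH,Feng}. In each case the hard step is a telescoping argument. The logarithm of the measure of a ball is written as a sum along an orbit, with terms depending on both position and scale. One shows that the terms converge as the scale shrinks, identifies the limit as a conditional information, dominates the terms using a maximal inequality, and averages them with Maker's ergodic theorem \cite{Maker}. See \cite{Muk} for a recent instance of this scheme.

Of these steps we keep only the maximal inequality. The idea is easiest to see for a self-similar measure $\eta$ on the line, with maps $g_w$ indexed by words. The ratios $\eta(g_wJ)/\eta(J)$ multiply under concatenation of words. Their supremum over the intervals $J$ centred at a point is therefore submultiplicative along orbits, and has an exponential rate by Kingman's theorem. The maximal inequality says that, at typical points, this supremum is within a polynomial factor of the $\eta$-measure of a ball at the scale of $g_w$. So the local dimension exists. This argument needs no conditional measures, projection entropy or Maker's theorem. It does not produce the entropy formula of \cite{FH} for the dimension of the projection, but the theorem of \cite{FJJ} does not involve that formula.

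We have not found this submultiplicative maximal function in the literature. Subadditivity was used for the entropy and $L^q$ dimensions of overlapping measures by Peres and Solomyak \cite{PS}, and maximal inequalities for ratios of measures appear in \cite{LY,FH}. The remaining ideas are borrowed, although we prove what we use. The two-sheeted extension in Section \ref{equil} and the resulting splitting of the measure come from \cite{FJJ}. So does the use of strips and of return times to an Egorov set in Section \ref{strips}; this builds on Przytycki and Urba\'nski \cite{PU}, and our version is close to that in \cite{JL}. We shorten this part by working on the extension until the last step, so that a single two-sided estimate gives both bounds on the dimension.

\subsection{Box-like self-affine sets}

Let $\I$ be a finite alphabet. For $i\in\I$ let $S_i(z)=A_iz+t_i$ be a map of $\R^2$ with
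\[
A_i=\begin{bmatrix}a_i&0\\0&b_i\end{bmatrix}
\quad\text{or}\quad
A_i=\begin{bmatrix}0&a_i\\ b_i&0\end{bmatrix},
\qquad 0<|a_i|,|b_i|<1,
\]
and suppose that both types occur. Such systems were introduced in \cite{Fraser}. Let $F=\bigcup_iS_i(F)$ be the attractor. The \emph{strong separation property} means that the sets $S_i(F)$ are pairwise disjoint. We use open balls and the maximum norm, and we rescale so that $\operatorname{diam}F<1$. None of these choices affects local dimensions.

Let $\sigma$ be the left shift on $\Sigma=\I^\N$. For a word $w=w_1\cdots w_n$ put $|w|=n$, $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$ and $A_w=A_{w_1}\cdots A_{w_n}$. Write $wE=\{w\bk:\bk\in E\}$ for $E\subseteq\Sigma$, and $[w]=w\Sigma$. The first $n$ letters of $\bi=i_1i_2\cdots\in\Sigma$ form the word $\bi|_n$, and the coding map $\Pi:\Sigma\to F$ is $\Pi(\bi)=\lim_nS_{\bi|_n}(0)$.

For $j\in\{1,2\}$, let $\pi_j$ be the $j$th coordinate projection and let $\jb=3-j$. Row $j$ of $A_w$ has exactly one non-zero entry. Denote its column by $j\cdot w$ and its modulus by $\ell_j(w)$. Then
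\begin{equation}\label{sim}
\pi_j\circ S_w \ = \ g_{j,w}\circ\pi_{j\cdot w},
\end{equation}
where $g_{j,w}$ is a similarity of $\R$ with ratio $\ell_j(w)$. Moreover
\begin{equation}\label{cocycle}
j\cdot(vw)=(j\cdot v)\cdot w,\qquad \jb\cdot w=\overline{j\cdot w},\qquad \ell_j(vw)=\ell_j(v)\,\ell_{j\cdot v}(w).
\end{equation}
The singular values $\alpha_1(w)\geq\alpha_2(w)$ of $A_w$ are the larger and the smaller of $\ell_1(w)$ and $\ell_2(w)$.

\subsection{Entropy, Lyapunov exponents and subadditivity}

We use Kingman's subadditive ergodic theorem in the following form; see \cite[Theorem 10.1]{Walters}.

\begin{prop}[Kingman]\label{kingman}
Let $T$ be an ergodic transformation of a probability space. Suppose that measurable functions $f_n$ satisfy $f_{n+k}\leq f_n+f_k\circ T^n$ for all $n,k\geq1$, and that $\max\{f_1,0\}$ is integrable. Then $f_n/n$ converges almost everywhere to a constant in $[-\infty,\infty)$.
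\end{prop}

Let $m$ be an ergodic probability measure on $\Sigma$ and let $\mu=m\circ\Pi^{-1}$. The Shannon-McMillan-Breiman theorem and Proposition \ref{kingman} provide the \emph{entropy} $h=h(\mu)$ and the \emph{Lyapunov exponents} $\chi_1=\chi_1(\mu)$ and $\chi_2=\chi_2(\mu)$. These satisfy $0<\chi_1\leq\chi_2<\infty$ and, for $m$-almost all $\bi$,
\begin{equation}\label{rates}
m([\bi|_n])=e^{-nh+o(n)},\quad \alpha_1(\bi|_n)=e^{-n\chi_1+o(n)},\quad \alpha_2(\bi|_n)=e^{-n\chi_2+o(n)}.
\end{equation}

\subsection{The equilibrium states and their extension}\label{equil}

Fix $s\in(0,2]$. We write $a\asymp b$ if $C^{-1}a\leq b\leq Ca$ for a constant $C$ depending only on $s$ and the maps $S_i$. Put
\[
\psi_j(w) \ = \ \begin{cases}\ell_j(w)^s& 0<s\leq1,\\ \ell_j(w)\,\ell_{\jb}(w)^{s-1}& 1\leq s\leq2.\end{cases}
\]
Then
\begin{equation}\label{psi}
\psi_j(vw)=\psi_j(v)\,\psi_{j\cdot v}(w),\qquad
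\frac{\psi_{\jb}(w)}{\psi_j(w)}=\left(\frac{\ell_{\jb}(w)}{\ell_j(w)}\right)^{\min\{s,2-s\}}.
\end{equation}
Falconer's singular value function \cite{Falconer} is $\phi^s=\max\{\psi_1,\psi_2\}$, and its pressure is $P(s)=\lim_n\frac1n\log\sum_{|w|=n}\phi^s(w)$. From now on $m$ is the \emph{K\"aenm\"aki measure} \cite{Kaenmaki,FK}, that is, the ergodic probability measure on $\Sigma$ with
\begin{equation}\label{kaenmaki}
m([w]) \ \asymp \ e^{-|w|P(s)}\phi^s(w).
\end{equation}
The same name is used for $\mu=m\circ\Pi^{-1}$.

To keep track of the coordinate axes, let
\[
\Omega=\Sigma\times\{1,2\},\qquad T(\bi,j)=(\sigma\bi,\,j\cdot i_1).
\]
Recording the pair $(i_1,j)$ along an orbit identifies $(\Omega,T)$ with the subshift of finite type on $\I\times\{1,2\}$ in which $(i',j')$ may follow $(i,j)$ exactly when $j'=j\cdot i$. Its cylinders are the sets $[w]\times\{j\}$. It is mixing: since both types of matrix occur, any symbol can be reached from any other in exactly two steps.

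On a mixing subshift of finite type, a locally constant potential $f$ has a unique invariant \emph{Gibbs measure}, and this measure is ergodic \cite[Chapter 1]{Bowen}. The Gibbs property is that, for some constant $P$, each cylinder of length $n$ has measure $\asymp\exp(-nP+\sum_{k<n}f\circ T^k)$, with the sum evaluated at any of its points. Let $\nu$ be the Gibbs measure of $f(\bi,j)=\log\psi_j(i_1)$, and set
\[
m_j(E)=\nu(E\times\{j\}),\qquad \mu_j=m_j\circ\Pi^{-1},\qquad \eta_j=\pi_j(\mu_j)=\mu_j\circ\pi_j^{-1}.
\]
By \eqref{psi}, the Gibbs property reads
\begin{equation}\label{gibbs}
m_j([w]) \ \asymp \ e^{-|w|P}\psi_j(w).
\end{equation}
In the notation of \cite{FJJ}, the space $\Omega$ is $\Sigma_A$, the sheet $\Sigma\times\{1\}$ is $\tau(\Sigma)$, and $f$ is $f_{1,s}$. Thus our $\mu_1$ is the measure called $\mu_1$ there.

\begin{lma}\label{split}
We have $m=m_1+m_2$. For all $j$, all words $w$ and all Borel sets $E\subseteq\Sigma$,
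\begin{equation}\label{product}
m_j(wE) \ \asymp \ m_j([w])\,m_{j\cdot w}(E).
\end{equation}
\end{lma}

\begin{proof}
The probability measure $m_1+m_2$ is a factor of $\nu$, so it is ergodic. By \eqref{gibbs} it gives $[w]$ measure $\asymp e^{-|w|P}\phi^s(w)$, and summing over $|w|=n$ shows that $P=P(s)$. By \eqref{kaenmaki} it is therefore equivalent to $m$, and equivalent ergodic measures coincide.

For cylinders $E$, \eqref{product} follows from \eqref{psi} and \eqref{gibbs}. It extends to open sets, which are disjoint unions of cylinders, and then to Borel sets by regularity.
\end{proof}

The next lemma shows that on sheet $j$ the weaker contraction is in direction $j$.

\begin{lma}\label{exponents}
For $\nu$-almost all $(\bi,j)$,
\[
m_j([\bi|_n])=e^{-nh+o(n)},\quad \ell_j(\bi|_n)=e^{-n\chi_1+o(n)},\quad \ell_{\jb}(\bi|_n)=e^{-n\chi_2+o(n)}.
\]
\end{lma}

\begin{proof}
The cylinders of length $n$ with $m_j([w])<n^{-2}m([w])$ have total $m_j$-measure at most $n^{-2}$. By Borel-Cantelli, almost surely
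\begin{equation}\label{poly}
n^{-2}m([\bi|_n]) \ \leq \ m_j([\bi|_n]) \ \leq \ m([\bi|_n])
\end{equation}
for large $n$. With \eqref{rates} this gives the first claim.

By \eqref{cocycle}, $\log\ell_j(\bi|_n)$ and $\log\ell_{\jb}(\bi|_n)$ are Birkhoff sums for $T$. Hence they are almost surely $-n\lambda+o(n)$ and $-n\lambda'+o(n)$ for some constants $\lambda$ and $\lambda'$. By \eqref{rates} it suffices to show that $\lambda\leq\lambda'$. From \eqref{gibbs} and \eqref{poly} we get $\psi_{\jb}(\bi|_n)/\psi_j(\bi|_n)=O(n^2)$, and for $s<2$ this gives $\lambda\leq\lambda'$ by \eqref{psi}. For $s=2$ the measures $m_1$ and $m_2$ are equivalent, so there is $\bi$ for which both $(\bi,1)$ and $(\bi,2)$ are typical, and then $\lambda=\lambda'$.
\end{proof}

\section{Results}

We prove the following statement, which contains \cite[Theorem 2.1]{FJJ}.

\begin{thm}\label{main}
Let $s\in(0,2]$ and let $\mu$ be the corresponding K\"aenm\"aki measure on $F$. Then $\pi_1(\mu_1)$ and $\pi_2(\mu_2)$ are exact dimensional and have the same dimension. If the strong separation property holds, then $\mu$ is exact dimensional and
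\[
\dim\mu \ = \ \frac{h(\mu)}{\chi_2(\mu)} \, + \, \frac{\chi_2(\mu)-\chi_1(\mu)}{\chi_2(\mu)}\,\dim\pi_1(\mu_1).
\]
\end{thm}

In \cite{FJJ} it is also assumed that $s<2$, that the matrices have non-negative entries, and that some diagonal matrix is not scalar. We do not need these assumptions, nor do we need to know that $\chi_1<\chi_2$.

\section{Proof of Theorem \ref{main}}

\subsection{Two preliminary estimates}

The first estimate is the usual reduction of local dimension to a sequence of scales.

\begin{lma}\label{scales}
Let $\eta$ be a finite Borel measure on $\R$ or $\R^2$, let $z$ be a point, and let $\chi>0$ and $\beta\in\R$. Let $n_1<n_2<\cdots$ be integers with $n_{k+1}/n_k\to1$. Suppose that, as $n$ runs through this sequence, there are radii $u_n$ and $u_n'$, both of the form $e^{-n\chi+o(n)}$, with
\[
\eta(B(z,u_n))\leq e^{-n\beta+o(n)},\qquad \eta(B(z,u_n'))\geq e^{-n\beta+o(n)}.
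\]
Then $\dim_{\mathrm{loc}}(\eta,z)=\beta/\chi$.
\end{lma}

\begin{proof}
Fix $\epsilon\in(0,1)$. Choose terms $n_\pm=n_\pm(r)$ of the sequence such that $n_\pm\chi/|\log r|\to1\pm\epsilon$ as $r\to0$. For small $r$ we have $u'_{n_+}\leq r\leq u_{n_-}$, so
\[
r^{(1+\epsilon)\beta/\chi+o(1)} \ \leq \ \eta(B(z,r)) \ \leq \ r^{(1-\epsilon)\beta/\chi+o(1)}.
\]
Let $\epsilon\to0$.
\end{proof}

The second is the classical maximal inequality on the line.

\begin{lma}\label{maximal}
Let $\theta$ and $\eta$ be finite Borel measures on $\R$ and let $t>0$. The union $U$ of all open intervals $J$ with $\theta(J)>t\,\eta(J)$ satisfies $\eta(U)\leq2\theta(\R)/t$.
\end{lma}

\begin{proof}
Cover a compact set $K\subseteq U$ by a minimal finite family of such intervals. By minimality no point lies in three of them, so $\eta(K)\leq t^{-1}\sum_J\theta(J)\leq2\theta(\R)/t$. Take the supremum over $K$.
\end{proof}

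\subsection{The projected measures}

No separation is assumed in this subsection. For $\omega=(\bi,j)\in\Omega$ and $\rho>0$, write
\[
y(\omega)=\pi_j\Pi(\bi),\qquad r_n(\omega)=\ell_j(\bi|_n),\qquad p(\omega,\rho)=\eta_j\big(B(y(\omega),\rho)\big).
\]
The set $\pi_j\Pi([\bi|_n])$ has diameter less than $r_n(\omega)$, so $p(\omega,r_n(\omega))\geq m_j([\bi|_n])$. In particular $0<p\leq1$ everywhere. Our maximal function is
\[
M_n(\omega) \ = \ \sup_{0<\rho\leq1}\frac{p(\omega,\,r_n(\omega)\rho)}{p(T^n\omega,\,\rho)}.
\]
It is measurable, since by left continuity we may restrict to rational $\rho$. Taking $\rho=1$ gives
\begin{equation}\label{below}
M_n(\omega) \ \geq \ p(\omega,r_n(\omega)) \ \geq \ m_j([\bi|_n]).
\end{equation}

\begin{lma}\label{key}
For all $n,k\geq1$ we have $M_{n+k}\leq M_n\cdot(M_k\circ T^n)$. Moreover, there is a constant $C$ such that for all $n\geq1$ and $t>0$,
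\begin{equation}\label{above}
\nu\big\{\omega: M_n(\omega)>t\,p(\omega,2r_n(\omega))\big\} \ \leq \ C/t.
\end{equation}
\end{lma}

\begin{proof}
Given $\rho\leq1$, put $\rho'=r_k(T^n\omega)\rho\leq1$. By \eqref{cocycle} we have $r_{n+k}(\omega)\rho=r_n(\omega)\rho'$, so
\[
\frac{p(\omega,r_{n+k}(\omega)\rho)}{p(T^{n+k}\omega,\rho)}
=\frac{p(\omega,r_n(\omega)\rho')}{p(T^n\omega,\rho')}\cdot\frac{p(T^n\omega,\rho')}{p(T^{n+k}\omega,\rho)}
\leq M_n(\omega)\,M_k(T^n\omega).
\]
This proves the first claim.

For the second, fix a cylinder $[w]\times\{j\}$ with $|w|=n$, and put $j'=j\cdot w$. Let $V$ be the open $1$-neighbourhood of $\pi_{j'}F$, and define a non-zero measure on $\R$ by
\[
\theta(E) \ = \ \eta_j\big(g_{j,w}(E\cap V)\big).
\]
Let $\omega$ lie in the cylinder and put $y'=y(T^n\omega)\in\pi_{j'}F$. Then $y(\omega)=g_{j,w}(y')$ by \eqref{sim}, and $B(y',1)\subseteq V\subseteq B(y',2)$ because $\operatorname{diam}F<1$. Consequently
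\[
M_n(\omega)=\sup_{0<\rho\leq1}\frac{\theta(B(y',\rho))}{\eta_{j'}(B(y',\rho))}
\qquad\text{and}\qquad
\theta(\R)\leq p(\omega,2r_n(\omega)).
\]
So if $\omega$ belongs to the set in \eqref{above}, then $y'$ lies in the union $U$ of the open intervals $J$ with $\theta(J)>t\,\theta(\R)\,\eta_{j'}(J)$. Lemma \ref{maximal} gives $\eta_{j'}(U)\leq2/t$. By \eqref{product}, the set of such $\omega$ in the cylinder has $\nu$-measure at most
\[
m_j\big(w\,(\pi_{j'}\Pi)^{-1}U\big) \ \asymp \ m_j([w])\,\eta_{j'}(U) \ \leq \ \frac2t\,m_j([w]).
\]
Summing over $w$ and $j$ gives \eqref{above}.
\end{proof}

\begin{prop}\label{projection}
There is a finite constant $\gamma$ such that $\log p(\omega,\rho)/\log\rho\to\gamma$ as $\rho\to0$, for $\nu$-almost all $\omega$. Thus $\eta_1$ and $\eta_2$ are exact dimensional, both with dimension $\gamma$.
\end{prop}

\begin{proof}
Since $p\leq1$, \eqref{above} gives $\nu\{M_1>t\}\leq C/t$, so $\max\{\log M_1,0\}$ is integrable. By Proposition \ref{kingman}, $\frac1n\log M_n$ converges almost surely to a constant $-\beta$. This constant is finite by \eqref{below} and Lemma \ref{exponents}.

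Now take $t=n^2$ in \eqref{above}. By Borel-Cantelli and \eqref{below}, for almost all $\omega$ and all large $n$,
\[
p(\omega,r_n(\omega)) \ \leq \ M_n(\omega) \ \leq \ n^2\,p(\omega,2r_n(\omega)).
\]
Here $M_n(\omega)=e^{-n\beta+o(n)}$ and $r_n(\omega)=e^{-n\chi_1+o(n)}$. Lemma \ref{scales}, with $u_n=r_n(\omega)$ and $u_n'=2r_n(\omega)$, gives the result with $\gamma=\beta/\chi_1$.
\end{proof}

\subsection{The measure of a strip}\label{strips}

For $\omega=(\bi,j)$ and $u>0$, consider the symbolic strip
\[
E_n(u) \ = \ \big\{\bk\in[\bi|_n] \ : \ |\pi_j\Pi(\bk)-y(\omega)|<u\big\}.
\]
By \eqref{sim} and \eqref{product},
\begin{equation}\label{strip}
m_j(E_n(u)) \ \asymp \ m_j([\bi|_n])\;p\big(T^n\omega,\,u/r_n(\omega)\big).
\end{equation}
Set $H=h+(\chi_2-\chi_1)\gamma$.

\begin{lma}\label{goodtimes}
For $\nu$-almost all $\omega=(\bi,j)$ there are integers $n_1<n_2<\cdots$ with $n_{k+1}/n_k\to1$ and the following property. Whenever $u_n=e^{-n\chi_2+o(n)}$, we have $m_j(E_n(u_n))=e^{-nH+o(n)}$ as $n$ runs through this sequence.
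\end{lma}

\begin{proof}
By Egorov's theorem, the convergence in Proposition \ref{projection} along the radii $e^{-1},e^{-2},\dots$ is uniform on some set $G$ with $\nu(G)>0$. As $p$ is monotone in $\rho$, it is then uniform on $G$ for $\rho\to0$. Let $n_k$ be the successive times $n$ with $T^n\omega\in G$. By Birkhoff's theorem $k/n_k\to\nu(G)$ almost surely, so $n_{k+1}/n_k\to1$.

By Lemma \ref{exponents}, the radii $\rho_n=u_n/r_n(\omega)$ equal $e^{-n(\chi_2-\chi_1)+o(n)}$. If $\chi_1<\chi_2$, uniform convergence on $G$ gives
\[
p(T^n\omega,\rho_n) \ = \ e^{-n(\chi_2-\chi_1)\gamma+o(n)}
\]
along the sequence. This also holds if $\chi_1=\chi_2$, since then for each $\epsilon>0$ we eventually have $1\geq p(T^n\omega,\rho_n)\geq p(T^n\omega,e^{-\epsilon n})=e^{-n\epsilon\gamma+o(n)}$. Substitute into \eqref{strip} and use Lemma \ref{exponents}.
\end{proof}

\subsection{The lower and upper bounds}

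Assume the strong separation property, and choose $\delta>0$ so that distinct sets $S_i(F)$ are at distance at least $\delta$. Let $\omega=(\bi,j)$ satisfy Lemmas \ref{exponents} and \ref{goodtimes}, and put
\[
z=\Pi(\bi),\qquad u_n=\delta\,\alpha_2(\bi|_n),\qquad u_n'=\ell_{\jb}(\bi|_n).
\]
Both radii are $e^{-n\chi_2+o(n)}$.

If $\bk\notin[\bi|_n]$ and $v$ is the longest common prefix of $\bi$ and $\bk$, then $\|\Pi(\bk)-z\|\geq\delta\,\alpha_2(v)\geq u_n$. Hence
\[
\Pi^{-1}B(z,u_n) \ \subseteq \ E_n(u_n).
\]
In the other direction, $\pi_{\jb}\Pi([\bi|_n])$ has diameter less than $u_n'$, so
\[
E_n(u_n') \ \subseteq \ \Pi^{-1}B(z,u_n').
\]
Along the sequence from Lemma \ref{goodtimes} we therefore have
\[
\mu_j(B(z,u_n))\leq e^{-nH+o(n)},\qquad \mu_j(B(z,u_n'))\geq e^{-nH+o(n)},
\]
and Lemma \ref{scales} gives $\dim_{\mathrm{loc}}(\mu_j,z)=H/\chi_2$. This holds for $\mu_j$-almost all $z$, for each $j\in\{1,2\}$.

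Finally, $\mu=\mu_1+\mu_2$ by Lemma \ref{split}. Since $\mu_j\leq\mu$, the differentiation theorem \cite[Theorem 2.12]{Mattila} says that at $\mu_j$-almost every $z$ the ratio of the $\mu_j$-measure to the $\mu$-measure of a closed Euclidean ball centred at $z$ has a positive finite limit as the radius tends to $0$. At such points $\mu$ and $\mu_j$ have the same local dimension. Thus, for $\mu$-almost all $z$,
\[
\dim_{\mathrm{loc}}(\mu,z) \ = \ \frac{H}{\chi_2} \ = \ \frac{h}{\chi_2}+\frac{\chi_2-\chi_1}{\chi_2}\,\gamma,
\]
and $\gamma=\dim\pi_1(\mu_1)$ by Proposition \ref{projection}. This proves Theorem \ref{main}. \qed

\end{document}
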